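# Bures–Hall Ensemble: Entropy Cumulants of All Orders and the Gaussian Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distribution of the von Neumann entropy in the fixed trace Bures–Hall ensemble, for arbitrary dimensions $n\le m$ of system and environment. Its moment generating function is obtained as an explicit series over partitions which converges in the whole complex plane. This gives a finite closed-form expression for the cumulant of every order, with a number of terms independent of $n$ and $m$. The known first three cumulants are recovered, and the fourth is written out. We also prove Wei's conjecture that the standardized entropy is asymptotically Gaussian, with no restriction on the ratio $n/m\le1$. Its distance from the Gaussian law is of exact order $1/n$, uniformly in $m\ge n$.

## 1. Introduction

Ensembles of random density matrices model quantum states about which little is known beyond their dimension. The two standard choices are the Hilbert–Schmidt and Bures–Hall measures [1,2,3]. Each describes an $n$-dimensional system after an $m$-dimensional environment has been traced out of a random pure state. The entanglement between the two parts is measured by the von Neumann entropy $\mathcal S=-\mathrm{tr}\,\rho\ln\rho$ of the reduced state $\rho$.

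Sarkar and Kumar [4] used the Pfaffian structure of the Bures–Hall ensemble [5] to express the average Havrda–Charvát–Tsallis (HCT) and von Neumann entropies as finite sums. They also conjectured closed forms for the averages of $\mathcal S$ and of the purity. Wei proved these conjectures [6] and then found the variance of $\mathcal S$ [7]. In the latter paper he conjectured a Gaussian limit as $n,m\to\infty$ with $n/m$ fixed. Li and Wei [8] computed the second and third moments of the purity. Wei, Huang and Wei [9] obtained the third cumulant of $\mathcal S$ by cancelling a large number of polygamma sums, and offered it as evidence for the Gaussian conjecture.

For the Hilbert–Schmidt ensemble, Huang and Wei [10] have a method that yields cumulants of any order. Recurrences for Bures–Hall spectral moments were derived in [11,12] with the same aim, and were applied there to averages. The problem of arbitrary order for the Bures–Hall ensemble is listed as open in [13].

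In this work we solve that problem and prove the Gaussian conjecture with the optimal rate. The key observation is that the Pfaffian integral giving the normalization can still be evaluated after each eigenvalue acquires a factor $\lambda^{t\lambda}$, provided a suitable gamma function is inserted with it. The main results are the generating function (10), the cumulant formula (14), the cumulant asymptotics (19) and the two-sided bound (20).

Section 2 evaluates the deformed integral in the unrestricted trace ensemble. Section 3 passes to fixed trace and gives the generating function. Section 4 treats the cumulants and the Gaussian limit, and section 5 concludes. The proofs are given in the appendices.

## 2. Unrestricted trace Bures–Hall ensemble

The exact results below hold for all real $m$ with $\alpha=m-n-\frac12>-1$. We use the notation

$$a=m+\tfrac12,\qquad x_j=a-j,\qquad d=\sum_{j=1}^nx_j=mn-\frac{n^2}2,\qquad \Pi(z)=\prod_{j<k}\frac{z_j-z_k}{z_j+z_k}.\tag{1}$$

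The joint probability density (jpd) of the eigenvalues $\lambda_j>0$ is [4,5]

$$\mathcal P(\lambda)=C_n\prod_{j<k}\frac{(\lambda_j-\lambda_k)^2}{\lambda_j+\lambda_k}\prod_j\lambda_j^\alpha e^{-\lambda_j}=C_n\,\Pi(\lambda)\det[\lambda_k^{x_j-1}]\,e^{-\sum\lambda_j}.\tag{2}$$

We replace the powers in the determinant by the functions

$$K_y(\lambda)=\frac{y\,\lambda^{y+t\lambda-1}}{\Gamma(y+1+t\lambda)},\qquad y>0.\tag{3}$$

These arise in Kendall's first passage law for the gamma process [14]; see also [15]. Their Laplace transform is classical. For $0\le t<1$ and $u\ge1$,

$$\int_0^\infty e^{-u\lambda}K_y(\lambda)\,d\lambda=v^{-y},\qquad\text{where } v\ge1\text{ solves } v-t\ln v=u.\tag{4}$$

The parameter $t$ thus only changes the Laplace variable, and the skew product behind (2) is invariant under such a change. As shown in Appendix A, for any $y_1,\dots,y_n>0$ with sum $|y|$,

$$\int_{(0,\infty)^n}\Pi(\lambda)\det[K_{y_j}(\lambda_k)]\,e^{-u\sum\lambda_j}\,d\lambda=n!\,\Pi(y)\,v^{-|y|}.\tag{5}$$

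The case $t=0$, $u=1$ contains the known normalization $C_n^{-1}=n!\,\Pi(x)\prod_j\Gamma(x_j)$. It also gives the average $W_\nu$ of the Schur polynomial $s_\nu(\lambda)$. For a partition $\nu$ with $\ell\le n$ parts,

$$W_\nu=\frac{\Pi(y)}{\Pi(x)}\prod_{j=1}^n\frac{\Gamma(y_j)}{\Gamma(x_j)},\qquad y_j=a+\nu_j-j.\tag{6}$$

The factors involving an index larger than $\ell$ telescope. With $(z)_r=\Gamma(z+r)/\Gamma(z)$ and $(n+c)(2m-n+c)=2d+2mc+c^2$, we get

$$W_\nu=\prod_{c}(2d+2mc+c^2)\prod_{i\le\ell}\frac{(a-i)_{\nu_i}}{(\ell-i+1)_{\nu_i}(2a-i-\ell)_{\nu_i}}\prod_{i<j\le\ell}\frac{(y_i-y_j)(x_i+x_j)}{(j-i)(y_i+y_j)}.\tag{7}$$

Here $c=j-i$ runs over the cells $1\le j\le\nu_i$ of $\nu$. If $\ell>n$, the right side vanishes identically in $m$.

## 3. Fixed trace Bures–Hall ensemble

Write $\lambda_j=r\mu_j$ with $r=\sum\lambda_j$. By homogeneity, $r$ has the gamma distribution of shape $d$ and is independent of $\mu$. The $\mu_j$ are the eigenvalues of $\rho$, with jpd

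$$\mathcal P^{(F)}(\mu)=\Gamma(d)\,C_n\,\delta\Big(\sum\mu_j-1\Big)\,\Pi(\mu)\det[\mu_k^{x_j-1}].\tag{8}$$

We denote averages over (8) by $\langle\cdot\rangle$, and put $\mathcal S=-\sum\mu_j\ln\mu_j$ and $p_k=\sum\mu_j^k$.

By (4), the right side of (5) is the Laplace transform of $n!\,\Pi(y)K_{|y|}(r)$. Inverting the transform and setting $r=1$ gives

$$\int\delta\Big(\sum\mu_j-1\Big)\,\Pi(\mu)\det[K_{y_j}(\mu_k)]\,d\mu=\frac{n!\,\Pi(y)\,|y|}{\Gamma(|y|+1+t)}.\tag{9}$$

Both sides are entire in $t$, so (9) holds for all complex $t$.

Our central formula follows by expanding $\mu^{x_j-1+t\mu}g(\mu)$ in the functions $K_y$; see Appendix B. *For every entire function $g$ with $g(0)=1$ and every $t\in\mathbb C$,*

$$\Big\langle e^{-t\mathcal S}\prod_jg(\mu_j)\Big\rangle=\sum_\nu\frac{(d+|\nu|)\,\Gamma(d)\,W_\nu}{\Gamma(d+|\nu|+1+t)}\det\left[[w^{\nu_i-i+j}]\,g(w)\frac{\Gamma(y_i+tw)}{\Gamma(y_i)}\right]_{i,j=1}^{\ell}.\tag{10}$$

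*The sum is over partitions with $\ell\le n$ parts and converges absolutely.* The symbol $[w^k]$ extracts a Taylor coefficient, and gives zero for $k<0$.

One choice of $g$ reduces the series to a single term. Take $g(w)=\Gamma(a)/\Gamma(a+tw)$. For a nonempty $\nu$, the function in the first row is then a polynomial of degree at most $\nu_1-1$, so that row vanishes. We are left with the sum rule

$$\left\langle e^{-t\mathcal S}\prod_{j=1}^n\frac{\Gamma(m+\frac12)}{\Gamma(m+\frac12+t\mu_j)}\right\rangle=\frac{\Gamma(mn-\frac{n^2}2+1)}{\Gamma(mn-\frac{n^2}2+1+t)},\qquad t\in\mathbb C.\tag{11}$$

## 4. Entropy Measures

Taking $g=1$ in (10) gives the moment generating function of the von Neumann entropy,

$$\langle e^{-t\mathcal S}\rangle=\sum_\nu\frac{t^{|\nu|}(d+|\nu|)\,\Gamma(d)\,W_\nu}{\Gamma(d+|\nu|+1+t)}\det\left[\frac{\Gamma^{(\nu_i-i+j)}(y_i)}{(\nu_i-i+j)!\,\Gamma(y_i)}\right]_{i,j=1}^\ell.\tag{12}$$

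Only partitions with $|\nu|\le k$ contribute to the $k$th moment. Taking $g$ to be the exponential of a polynomial gives, in the same way, finite formulae for all joint moments of $\mathcal S$, the purity and the HCT entropies of integer order.

Let $\kappa_k$ be the $k$th cumulant of $\mathcal S$, and let $\psi_j$ denote the polygamma functions. Define

$$f(z)=\exp\sum_{j\ge2}\psi_{j-1}(a)\frac{z^j}{j!},\qquad A_k=\sum_{|\nu|=k}\frac{W_\nu}{(d)_k}\det\left[[z^{\nu_i-i+j}]\,f(z)\frac{(a+z)_{\nu_i-i}}{(a)_{\nu_i-i}}\right]_{i,j=1}^\ell.\tag{13}$$

Note that $A_1=0$. We apply (10) with $g(w)=e^{-\psi_0(a)tw}$, so that $\prod_jg(\mu_j)=e^{-\psi_0(a)t}$, and take logarithms. *For every $k\ge1$, this gives*

$$\kappa_k=(-1)^{k-1}\psi_{k-1}(d+1)-\delta_{k1}\psi_0(a)+(-1)^kk!\,[t^k]\ln\left(1+\sum_{j=2}^kA_j\,t^j\prod_{l=1}^j\frac{d+l}{d+l+t}\right).\tag{14}$$

Equations (7), (13) and (14) determine the structure of all the cumulants. For $k\ge2$, the difference $\kappa_k-(-1)^{k-1}\psi_{k-1}(d+1)$ is a polynomial in $\psi_1(a),\dots,\psi_{k-1}(a)$ with the following properties:

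- It has no constant term, since for $f=1$ the first row of each determinant vanishes.
- Its weight is at most $k$ when $\psi_{j-1}$ is given weight $j$.
- Its coefficients are rational functions of $m$ and $d$ alone. Their denominators are products of factors $2m+j$ and $d+j$ with integer $j$.

Apparent poles at small $m$ are removed by continuity in $m$ at fixed $n$.

To write out the first cases, let $M=2m$, $D=2d$, $D_j=D+j$ and

$$\Omega=(D+1)^2-M^2=(n^2-1)\big((2m-n)^2-1\big).$$

Appendix C gives $\kappa_1=\psi_0(d+1)-\psi_0(a)$ and

$$\kappa_2=-\psi_1(d+1)+\langle p_2\rangle\psi_1(a),\tag{15}$$

$$\kappa_3=\psi_2(d+1)-\langle p_3\rangle\psi_2(a)+\frac{4\Omega\,(2D+7-3M^2)}{M(M^2-1)D_2^2D_4}\psi_1(a).\tag{16}$$

These agree with [6,7,9]. The fourth cumulant is

$$\begin{aligned}\kappa_4={}&-\psi_3(d+1)+\langle p_4\rangle\psi_3(a)+3\big(\langle p_2^2\rangle-\langle p_2\rangle^2\big)\psi_1(a)^2\\&+\frac{16\Omega\,(3D+10)}{D_2^2D_4^2D_6}\psi_2(a)-\frac{16\Omega\,T}{M(M^2-1)(M^2-4)D_2^3D_4^2D_6}\psi_1(a),\end{aligned}\tag{17}$$

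where

$$T=12(3D+10)M^4+(6D^3+24D^2-188D-664)M^2-(9D^4+96D^3+276D^2-32D-736).$$

The averages appearing here are

$$\begin{gathered}\langle p_2\rangle=\frac{M^2+D+1}{MD_2},\quad\langle p_3\rangle=\frac{M^2+4D+7}{D_2D_4},\quad\langle p_2^2\rangle=1-\frac{\Omega\,(D_8M^2-5D-32)}{(M^2-4)D_2D_4D_6},\\ \langle p_4\rangle=\frac{M^6+(9D+22)M^4+(6D^2-8D-83)M^2-D_1D_4D_{21}}{M(M^2-4)D_2D_4D_6}.\end{gathered}\tag{18}$$

For $n=m=2$, (17) gives $\kappa_4\approx-8.0\times10^{-4}$, which agrees with a direct quadrature of (8).

We now turn to large dimensions, and put $\eta=n/m$. *For each $k\ge2$ there is a rational function $\gamma_k$, regular on $[0,1]$, such that*

$$\kappa_k=\frac{\gamma_k(\eta)+O(1/n)}{m^k\,n^{k-2}}\qquad\text{uniformly for } m\ge n\ge2,\qquad\gamma_k(0)=\tfrac12(-1)^k(k-1)!.\tag{19}$$

This is proved in Appendix E. From (15) and (16),

$$\gamma_2=\frac12,\qquad\gamma_3=-\frac{2-2\eta+\eta^2}{2-\eta}.$$

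The standardized entropy $X=(\mathcal S-\kappa_1)/\sqrt{\kappa_2}$ therefore has $k$th cumulant $O(n^{2-k})$. By the method of moments, this already proves the conjecture of [7].

The sum rule (11) also gives the exact rate. *There are absolute constants $c,C>0$ such that, for all $m\ge n\ge2$,*

$$\frac cn\le\sup_{x\in\mathbb R}\left|\mathrm{Prob}(X\le x)-\int_{-\infty}^x\frac{e^{-z^2/2}}{\sqrt{2\pi}}\,dz\right|\le\frac Cn.\tag{20}$$

The proof is in Appendix F. In particular, $X$ is asymptotically Gaussian if and only if $n\to\infty$, however $m\ge n$ behaves.

## 5. Summary and Outlook

We have obtained the generating function of the von Neumann entropy over the Bures–Hall ensemble, and from it a closed form for every cumulant. The sum rule (11) explains why only the two arguments $m+\frac12$ and $mn-\frac{n^2}2+1$ occur. It also leads to the Gaussian limit with its exact rate.

Formula (10) does not give the fluctuations of HCT entropies of non-integer order. It would be interesting to treat these, and to extract the large deviations of $\mathcal S$ from (12).

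## Appendix A. Evaluation of the deformed integral

For completeness we first prove (4). Let $\phi(w)=w-t\ln w$ and fix $c\in(t,1)$. The Bromwich integral for $\lambda^{b-1}/\Gamma(b)$, with $b=y+1+t\lambda$, reads

$$\lambda K_y(\lambda)=\frac y{2\pi i}\int_{\mathrm{Re}\,w=c}e^{\lambda\phi(w)}w^{-y-1}dw.$$

On this line $\mathrm{Re}\,\phi(w)\le\phi(c)<1\le u$. Fubini's theorem gives

$$\int_0^\infty e^{-u\lambda}\lambda K_y(\lambda)\,d\lambda=\frac y{2\pi i}\int_{\mathrm{Re}\,w=c}\frac{w^{-y-1}dw}{u-\phi(w)}=\frac{y\,v^{-y-1}}{\phi'(v)}=-\frac d{du}v^{-y}.$$

We closed the contour to the right. There $\mathrm{Re}\,\phi'>0$, so $\phi$ is injective and $w=v$ is the only pole. Integrating from $u$ to $\infty$ proves (4).

Next, let

$$H_{jk}(u)=\iint\frac{\lambda-\lambda'}{\lambda+\lambda'}K_{y_j}(\lambda)K_{y_k}(\lambda')\,e^{-u(\lambda+\lambda')}\,d\lambda\,d\lambda'.$$

Differentiation in $u$ removes the denominator, and (4) gives $-H_{jk}'=(y_j-y_k)v^{-y_j-y_k-1}\,dv/du$. Since $H_{jk}(\infty)=0$,

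$$H_{jk}=\frac{y_j-y_k}{y_j+y_k}\,v^{-y_j-y_k}.$$

The rest follows the normalization calculation in [4]. Schur's identity [16] states that $\Pi(z)=\mathrm{Pf}[(z_j-z_k)/(z_j+z_k)]$, with the matrix bordered by ones when $n$ is odd. By de Bruijn's theorem [17], the left side of (5) equals $n!\,\mathrm{Pf}[H_{jk}]$, bordered for odd $n$ by the integrals $v^{-y_j}$. We extract $v^{-y_j}$ from the $j$th row and column and use Schur's identity again. This gives (5).

## Appendix B. Derivation of the generating function

Fix $x>0$ and $t\in\mathbb C$. For $k\ge0$, set

$$\phi_k(w)=\frac{(x+k)\,w^k}{\Gamma(x+k+1+tw)},\qquad L_k(g)=[w^k]\,g(w)\,\Gamma(x+k+tw).$$

Then $L_k(\phi_l)=\delta_{kl}$. This is immediate for $l\ge k$. For $l<k$, the product $\phi_l(w)\Gamma(x+k+tw)$ is a polynomial of degree at most $k-1$.

Fix $R>0$. For $|z|\le|t|R$ and large $k$, Stirling's formula gives $|\Gamma(x+k+z)/\Gamma(x+k)|^{\pm1}=O(k^{|t|R})$. Cauchy's estimate on the circle of radius $R$ then shows that

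$$L_k(g)\,\phi_k(w)=O\big(k^{2|t|R}\,2^{-k}\big)\qquad\text{for }|w|\le R/2.$$

Hence $g-\sum_kL_k(g)\phi_k$ is entire and is annihilated by every $L_k$. It must vanish, since a lowest nonzero Taylor coefficient, of order $k$, would be detected by $L_k$. Multiplying by $\mu^{x-1+t\mu}$, we obtain

$$\mu^{x-1+t\mu}g(\mu)=\sum_{k\ge0}L_k(g)\,K_{x+k}(\mu).$$

We use this with $x=x_j$ in the $j$th row of the determinant in (8). The indices $x_j+k$ all lie in $\{x_n,x_n+1,\dots\}$. The decreasing $n$-tuples from this set are exactly the tuples $y_i=x_i+\nu_i$ with $\nu$ a partition. Since $y_i-x_j=\nu_i-i+j$, the Cauchy–Binet formula yields

$$e^{-t\mathcal S}\prod_jg(\mu_j)\,\det[\mu_k^{x_j-1}]=\sum_\nu\det\big[[w^{\nu_i-i+j}]\,g(w)\Gamma(y_i+tw)\big]_{i,j=1}^n\,\det[K_{y_i}(\mu_k)].$$

By the estimate above with $R=2$, the sum of the absolute values of the terms is $O(\prod_j\mu_j^\alpha)$. We may therefore integrate term by term against $\Pi(\mu)$, using (9).

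Finally we extract $\Gamma(y_i)$ from row $i$ and use (6). Each row with $i>\ell$ then has zeros to the left of the diagonal and a one on it. The determinant thus reduces to size $\ell$, and (10) follows.

## Appendix C. Calculation of the first four cumulants

Put $b_j=\psi_{j-1}(a)/j!$, and let $e_j$ denote the elementary symmetric polynomials. For $k\le4$, we expand the determinants in (13) directly. The hook $\nu=(k-l,1^l)$ has the part linear in the $b_j$ equal to

$$(-1)^l\sum_{j=2}^kb_j\,\frac{e_{j-1}(a-l,\dots,a+k-l-2)}{(a-l)_{k-1}}.$$

The only other terms are $\frac12b_2^2$ times $1,-1,2,-1,1$, for $\nu=(4),(3,1),(2,2),(2,1,1),(1^4)$ respectively. These five numbers are the coefficients of $p_2^2$ in the Schur basis.

For a hook, (7) becomes $W_\nu=(a-l)_{k-1}\,\omega_{kl}$, where

$$\omega_{kl}=\frac{M+k-2l-1}{2k\;l!\,(k-l-1)!\,(M-l)_k}\prod_{c=-l}^{k-l-1}(D+cM+c^2).$$

Hence

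$$A_k=\sum_{j=2}^k\frac{b_jP_{jk}}{(d)_k}+\frac{\delta_{k4}}2\,b_2^2\langle p_2^2\rangle,\qquad P_{jk}=\sum_{l=0}^{k-1}(-1)^l\,e_{j-1}(a-l,\dots,a+k-l-2)\,\omega_{kl}.$$

The identity $p_k=\sum_l(-1)^ls_{(k-l,1^l)}$ shows that $\langle p_k\rangle=P_{kk}/(d)_k$. Likewise $p_2^2=p_1^4-4s_{(3,1)}-4s_{(2,1,1)}$ gives $\langle p_2^2\rangle=1-4(W_{(3,1)}+W_{(2,1,1)})/(d)_4$. Adding the terms produces (18), together with

$$P_{23}=\frac{D\,[3M^4+(6D+5)M^2-2D_1D_4]}{6M(M^2-1)},\qquad P_{34}=\frac{D\,(3M^2+18D+41)}8,$$

$$P_{24}=\frac{3D\,[M^6+3DM^4-(2D^2+20D+21)M^2+D_1D_4D_5]}{4M(M^2-1)(M^2-4)}.$$

Let $h_j=\sum_{l=1}^j(d+l)^{-1}$. The coefficients of $t^2$, $t^3$ and $t^4$ in the logarithm in (14) are

$$A_2,\qquad A_3-h_2A_2,\qquad A_4-h_3A_3+\Big(h_2^2-\frac1{(d+1)(d+2)}\Big)A_2-\frac12A_2^2.$$

Substitution gives (15)–(17).

## Appendix D. Concentration estimates

From now on $m\ge n\ge2$, so that $nm/2\le d\le nm$ and $d\ge2$. Constants $c,C>0$ and those implied by $O(\cdot)$ do not depend on $n$ or $m$. We write $\|\cdot\|_q$ for the $L^q$ norm under (8), with $q<\infty$ fixed. Put

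$$w_j=n\mu_j,\qquad\overline h=\frac1n\sum_jh(w_j),\qquad B=1+\max_jw_j,$$

$$Y=\overline{(w-1)^2}=np_2-1,\qquad U=\overline{w\ln w-w+1}=\ln n-\mathcal S.$$

Then $0\le U\le Y$, and (18) gives $\langle Y\rangle=(n^2-1)(4m-n)/(2mD_2)\le3\eta/2$.

**The variance.** For $k\ge2$ and $\mathrm{Re}\,z>0$ we have

$$(-1)^k\psi_{k-1}(z+\tfrac12)=\int_0^\infty x^{k-2}e^{-zx}\varpi(x)\,dx,\qquad\varpi(x)=\frac x{2\sinh(x/2)},\tag{D.1}$$

where $\max(e^{-x/2},1-x^2/24)\le\varpi(x)\le1$. Inserting this in (15) gives

$$-\frac1{12m^3}\le\kappa_2-\frac{\Omega}{2m^2D_1D_2}\le\frac1{12d^3}.$$

Since $9D^2/16\le\Omega\le D^2$ and $D\ge4$, it follows that

$$\tfrac1{10}\le m^2\kappa_2\le1.\tag{D.2}$$

**A logarithmic Sobolev inequality.** In the variables $s_j=\sqrt{\lambda_j}$, on the convex set $s_1>\dots>s_n>0$, the density (2) is proportional to

$$e^{-|s|^2}\prod_js_j^{2(m-n)}\prod_{j<k}\big[(s_j-s_k)^{-2}+(s_j+s_k)^{-2}\big]^{-1}.$$

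A sum of log-convex functions is log-convex, so this is $e^{-|s|^2}$ times a log-concave function. For any such density on a convex set, the Bakry–Émery inequality [18,19] states that $\mathrm{Ent}(F^2)\le\mathbb E|\nabla F|^2$. Here $\mathrm{Ent}(G)=\mathbb E[G\ln G]-\mathbb E[G]\ln\mathbb E[G]$.

If $F$ is a symmetric function of $\mu$, then $|\nabla F|^2\le(4/r)\sum_j\mu_j(\partial F/\partial\mu_j)^2$. Also $r$ is independent of $\mu$, and $\mathbb E[1/r]=1/(d-1)\le4/(nm)$. Therefore

$$\mathrm{Ent}(F^2)\le\langle\mathcal DF\rangle,\qquad\mathcal DF=\frac{16}{nm}\sum_j\mu_j\Big(\frac{\partial F}{\partial\mu_j}\Big)^2.\tag{D.3}$$

This implies the Poincaré inequality $\mathrm{Var}\,F\le\frac12\langle\mathcal DF\rangle$. Applying that successively to $(F-\langle F\rangle)^{q/2}$, with Hölder's inequality, gives

$$\|F-\langle F\rangle\|_q\le C\,\|\sqrt{\mathcal DF}\|_q,\qquad q=2,4,8,\dots\tag{D.4}$$

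**Moment bounds.** We claim that

$$\|B\|_q\le C,\qquad\|Y\|_q\le C\eta.\tag{D.5}$$

For $\lambda'\le\lambda$ we have $(\lambda-\lambda')^2/(\lambda+\lambda')\le\lambda$. Using the normalization for $n-1$ eigenvalues with the same $\alpha$, the density of the largest eigenvalue of (2) is at most

$$\frac{\lambda^{x_1-1}e^{-\lambda}}{\Gamma(x_1)}\prod_{j=2}^n\frac{x_1+x_j}{j-1}\le e^{2m}\,\frac{\lambda^{x_1-1}e^{-\lambda}}{\Gamma(x_1)}.$$

Hence $\mathbb E\,e^{\lambda_{\max}/2}\le e^{3m}$, and so $\mathbb E\lambda_{\max}^q\le Cm^q$. On the other hand, $\mathbb E\lambda_{\max}^q=\mathbb E[r^q]\langle\mu_{\max}^q\rangle\ge d^q\langle\mu_{\max}^q\rangle$. This proves the first bound.

For the second, define $F\ge0$ by $F^2=\overline{(\sqrt w-1)^2}$. Then $\mathcal DF=4/(nm)$ and $F^2\le Y\le2BF^2$. By (D.4), $\|F\|_q\le C\sqrt\eta$, and (D.5) follows.

Finally, suppose that $w|h'(w)|^2\le C(w-1)^2(1+w)^C$. Then $\mathcal D\overline h\le CB^CY/(nm)$, and so

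$$\big\|\overline h-\langle\overline h\rangle\big\|_q\le C/m.\tag{D.6}$$

For complex $h$ we apply this to the real and imaginary parts.

## Appendix E. Asymptotics of the cumulants

We first let $m\to\infty$ at fixed $n$, and then use (14) to make the result uniform.

Put $w_j=1+\epsilon\xi_j$ with $\epsilon^2=n/(m-n)=\eta/(1-\eta)$, and let $\tau_l=n^{-1}\sum_j\xi_j^l$. The jpd (8) is proportional to

$$\delta\Big(\sum\xi_j\Big)\prod_{i<j}(\xi_i-\xi_j)^2\prod_j(1+\epsilon\xi_j)^{n/\epsilon^2}\prod_{i,j}\Big(1+\epsilon\,\frac{\xi_i+\xi_j}2\Big)^{-1/2}.$$

This is the traceless Gaussian unitary ensemble (GUE), with weight $e^{-n\sum\xi_j^2/2}$, multiplied by $\exp(n^2\sum_{l\ge1}\epsilon^lV_l)$. Each $V_l$ is a polynomial in the $\tau$'s with coefficients independent of $n$. Moreover,

$$U=\sum_{l\ge2}\frac{(-\epsilon)^l\,\tau_l}{l(l-1)}.$$

On the simplex, $\prod_jw_j$ has a unique, nondegenerate maximum. By Laplace's method, $\kappa_k$ therefore has an asymptotic expansion obtained by termwise integration. Odd powers of $\epsilon$ vanish by the symmetry $\xi\to-\xi$, so

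$$\kappa_k\sim\sum_{j\ge k}c_j(n)\,\eta^j.$$

Each $c_j(n)$ is a fixed linear combination of terms of one type: $n^{2l}$ times a joint cumulant, in the traceless GUE, of $k+l$ polynomials in the $\tau$'s.

In the GUE, the genus expansion shows that a joint cumulant of $s$ normalized traces is $O(n^{2-2s})$ [20]. By the Leonov–Shiryaev formula for cumulants of products [21], the same bound holds for $s$ polynomials in normalized traces. The normalized traces of the traceless part of a GUE matrix are such polynomials. Hence

$$c_j(n)=O(n^{2-2k})\quad\text{for each }j,\qquad c_k(n)=\tfrac12(-1)^k(k-1)!\,\frac{n^2-1}{n^{2k}}.\tag{E.1}$$

The second formula holds because $n^2\tau_2$ is chi-squared with $n^2-1$ degrees of freedom.

Now put $\zeta=1/n$, so that

$$\frac1{2m+j}=\frac{\eta\zeta}{2+j\eta\zeta},\qquad\frac1{d+j}=\frac{\eta\zeta^2}{1-\eta/2+j\eta\zeta^2}.$$

Let $\mathcal O$ be the ring of functions holomorphic for $|\eta|<3/2$ and $|\zeta|<2/n_0$, with $n_0=n_0(k)$ large. The rational coefficients in (14) lie in $(\eta\zeta)^{-L}\mathcal O$ for some $L$. Replace the polygamma functions by long enough Stirling series in $1/m$ and $1/d$. For each $N$ this gives a rational function $G_N\in(\eta\zeta)^{-L}\mathcal O$ with

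$$\kappa_k=G_N+O\big((\eta\zeta)^N\big)\quad(m\ge n\ge n_0),\qquad G_{N'}-G_N\in(\eta\zeta)^N\mathcal O\quad(N'>N).$$

For $N'>j$, the coefficient of $\eta^j$ in $G_{N'}$ is meromorphic in $\zeta$ and equals $c_j(n)$ at $\zeta=1/n$. It therefore vanishes for $j<k$, and by (E.1) it is divisible by $\zeta^{2k-2}$. Comparing $G_{N'}$ with $G_{2k}$, we see that all coefficients of $G_{2k}$ have these two properties. Thus $G_{2k}\in\eta^k\zeta^{2k-2}\mathcal O$.

This proves (19) for $n\ge n_0$, and (E.1) gives $\gamma_k(0)$. For $n<n_0$ it suffices that $|\kappa_k|\le C\|U\|_k^k\le C\eta^k$, by (D.5).

## Appendix F. Rate of convergence to the Gaussian law

Put

$$Z=m(U-\langle U\rangle),\qquad Q=m(Y-\langle Y\rangle),\qquad\sigma^2=m^2\kappa_2,\qquad\varphi(\theta)=\langle e^{i\theta Z}\rangle.$$

Then $Z=-\sigma X$. By (D.6), $\|Z\|_q$ and $\|Q\|_q$ are bounded. All constants below are also independent of $\theta>0$.

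For bounded $n$, the upper bound in (20) is trivial, and the lower bound holds because $X\le\langle Y\rangle/\sqrt{\kappa_2}\le5n$. We may therefore assume that $n$ is large.

**Decay of the characteristic function.** We first show that

$$|\varphi(\theta)|+|\langle e^{i\theta Z}Q\rangle|\le C(\theta^{-4}+n^{-2}).\tag{F.1}$$

As in Malliavin's method, we integrate by parts repeatedly, here along the vector field

$$V=\sum_jw_j(w_j-1-Y)\frac\partial{\partial w_j}=n\sum_j\mu_j(\mu_j-p_2)\frac\partial{\partial\mu_j}.$$

Its flow preserves the simplex, its faces and the walls $\mu_i=\mu_j$, so no boundary terms arise. The divergence of $V/n$ on the simplex is $2-(n+1)p_2$. Applied to the logarithm of the density (8), $V/n$ gives

$$\alpha(1-np_2)+(n-1)\Big(1-\frac{np_2}2\Big)+\sum_{i\ne j}\frac{\mu_i\mu_j}{\mu_i+\mu_j}.$$

Hence, for $G$ smooth on the open simplex with $G$ and $VG$ bounded,

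$$\langle VG\rangle=\langle\Xi G\rangle,\qquad\Xi=(d+1)Y+1-\frac{n^2}2-\sum_{i,j}\frac{w_iw_j}{w_i+w_j}.\tag{F.2}$$

Call a smooth function of $w,w'>0$ *tame* if it and each of its iterated derivatives under $w\partial_w$ and $w'\partial_{w'}$ are bounded by polynomials. Let $\mathcal A$ be the algebra generated by the averages $n^{-2}\sum_{i,j}h(w_i,w_j)$ of fixed tame functions. Let $\mathcal I\subset\mathcal A$ be the ideal generated by the $\overline h$ with $h$ tame and $h(1)=h'(1)=0$.

By (D.5), elements of $\mathcal A$ have $L^q$ norm $O(1)$, and elements of $\mathcal I$ have $L^q$ norm $O(\eta)$. The formula $V\overline h=\overline{w(w-1)h'}-Y\,\overline{wh'}$ and its two-variable analogue show that $V$ preserves both $\mathcal A$ and $\mathcal I$. In particular, $\|V^j\Xi\|_q\le Cn^2$ for $j\ge1$. Taking $G=\Xi^{2q-1}$ in (F.2) gives

$$\|\Xi\|_{2q}^2\le(2q-1)\|V\Xi\|_q\le Cn^2.$$

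Let $J=VZ/n=VU/\eta$. Since $U,Y\in\mathcal I$, for every fixed $j\ge0$ we have

$$\|(V/n)^jJ\|_q+\|(V/n)^jQ\|_q+\|(V/n)^j(\Xi/n)\|_q\le C.\tag{F.3}$$

We also need $J$ to be bounded below with high probability. We have $\overline{w(w-1-Y)}=0$ and $1+Y\le B$, so

$$VU=\overline{w(w-1-Y)\big(\ln w-\ln(1+Y)\big)}\ge\frac{\overline{w(w-1-Y)^2}}B=\frac{VY}{2B}.$$

By (18) and $D\le M^2/4$,

$$\tfrac12\langle VY\rangle=n^2\langle p_3-p_2^2\rangle=\frac{n^2\,\Omega\,(2M^2-D-8)}{(M^2-4)D_2D_4D_6}\ge c\eta.$$

The Cauchy–Schwarz inequality gives $\langle VY\rangle^2\le\langle VY/B\rangle\langle B\,VY\rangle\le C\eta\langle VU\rangle$. Thus $\langle J\rangle\ge3c_0$ for an absolute constant $c_0>0$.

Since $VU=\overline{w(w-1)\ln w}-YU$, the bounds (D.5) and (D.6) give $\|J-\langle J\rangle\|_4\le C/n$. It follows that $\mathrm{Prob}(J<2c_0)\le Cn^{-4}$.

Choose a smooth $\chi$ equal to 0 below $c_0$ and to 1 above $2c_0$. Inserting $\chi(J)$ changes the two averages in (F.1) by $O(n^{-2})$. For $G$ supported in $J\ge c_0$, (F.2) gives

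$$\langle e^{i\theta Z}G\rangle=\frac1{i\theta}\Big\langle e^{i\theta Z}\,\frac{\Xi-V}n\Big(\frac GJ\Big)\Big\rangle.$$

We apply this four times, starting from $G=\chi(J)$ or $G=\chi(J)Q$. By (F.3), the resulting integrands are bounded in $L^1$. This proves (F.1).

**Use of the sum rule.** Let $0<\theta\le n^{1/4}$ and $\varepsilon=\theta/n$. Define $R=\sum_jH(w_j)$ and $\tilde R=R-\langle R\rangle$, where

$$H(w)=\ln\frac{\Gamma(a+i\varepsilon mw)}{\Gamma(a+i\varepsilon m)}-i\varepsilon m(w-1)\psi_0(a+i\varepsilon m).$$

Since $\sum_j(w_j-1)=0$, the sum rule (11) at $t=im\theta$ becomes

$$\langle e^{i\theta Z-\tilde R}\rangle=e^{\Phi},\qquad\Phi=\Phi_0+\langle R\rangle,\tag{F.4}$$

where

$$\Phi_0=im\theta\kappa_1+\ln\frac{\Gamma(d+1)}{\Gamma(d+1+im\theta)}+n\ln\frac{\Gamma(a+im\theta/n)}{\Gamma(a)}.$$

For $k\ge2$, (D.1) gives

$$|\Phi_0^{(k)}(\theta)|\le m^k\int_0^\infty x^{k-2}e^{-dx}\big|e^{-(n^2-1)x/2}\varpi(nx)-\varpi(x)\big|\,dx\le(k-1)!\,2^kn^{2-k}.$$

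Here we used that both terms inside the modulus lie in $[e^{-n^2x},1]$.

Next, $H''(w)=-\varepsilon^2m^2\psi_1(a+i\varepsilon mw)$, and (D.1) gives $|\psi_j(a+is)|\le(j-1)!\,m^{-j}$ for real $s$. With $\beta=m\psi_1(a)\le1$, we can therefore write

$$R=-\frac{\theta^2}\eta\Big(\frac\beta2Y+\varepsilon\,\overline{h_\varepsilon}\Big),$$

where $h_\varepsilon(1)=h_\varepsilon'(1)=0$, $|h_\varepsilon''|\le w$ and $|h_\varepsilon''-h_0''|\le\varepsilon w^2$. By (D.5) and (D.6),

$$\Phi=\beta_1\theta+\beta_2\theta^2+\frac{\beta_3\theta^3}n+O\Big(\frac{\theta^4}{n^2}\Big),\qquad\Big\|\tilde R+\frac{\beta\theta^2}{2n}Q\Big\|_4\le\frac{C\theta^3}{n^2}.\tag{F.5}$$

The $\beta_j$ do not depend on $\theta$, and $\beta_3=O(1)$.

**An exponential moment.** To expand $e^{-\tilde R}$ we need to control $F=-\mathrm{Re}\,R$. We have $F=\sum_jh(\varepsilon mw_j)$, where $h$ and $h'$ vanish at $\varepsilon m\le m$, and $h''(s)=\mathrm{Re}\,\psi_1(a+is)$.

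The function $\varpi$ is the characteristic function of a centred logistic variable $\xi$ of variance $1/12$. By (D.1), $h''(s)=\mathbb E\big[m/(m^2+(s-\xi)^2)\big]$. With Jensen's inequality, this gives

$$\frac m{m^2+s^2+1/12}\le h''(s)\le\frac1m,\qquad\int_0^\infty h''(s)\,ds=\frac\pi2.$$

For $0\le s\le4m$, the inequality $h'^2\le2h/m$ gives $sh'^2\le8h$. For $s\ge4m$, the bound $h'(2m)\ge1/6$ gives $h\ge s/12$, while $h'\le\pi/2$. Hence $sh'^2\le30h$ for all $s\ge0$, and so $\mathcal DF\le480\,\varepsilon F$.

We now use Herbst's argument [22]. Let $\Lambda(q)=\ln\langle e^{qF}\rangle$. Applying (D.3) to $e^{qF/2}$ gives $(\Lambda/q)'\le120\,\varepsilon\Lambda'$. Integration yields $\Lambda(2)\le2\langle F\rangle/(1-240\varepsilon)$. Since $\langle F\rangle\le C\theta^2$,

$$\langle e^{2(F-\langle F\rangle)}\rangle\le e^{C\theta^3/n}\le C.$$

Now $|e^{-z}-1+z|\le|z|^2(1+e^{-\mathrm{Re}\,z})$. Together with (F.4), (F.5) and the Cauchy–Schwarz inequality, this gives

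$$\varphi(\theta)=e^\Phi-\frac{\beta\theta^2}{2n}\langle e^{i\theta Z}Q\rangle+O\Big(\frac{\theta^3+\theta^4}{n^2}\Big),\qquad0<\theta\le n^{1/4}.\tag{F.6}$$

As $\langle Q\rangle=0$, we have $\varphi-e^\Phi=O(\theta^3)$ when $\theta\to0$. Therefore $\beta_1=0$ and $\beta_2=-\sigma^2/2$.

**The upper bound.** Put $\Delta(\theta)=\varphi(\theta)-e^{-\sigma^2\theta^2/2}$. By Esseen's smoothing inequality [23] and (D.2), the supremum in (20) is at most

$$C\int_0^n|\Delta(\theta)|\,\frac{d\theta}\theta+\frac Cn.$$

For $\theta\le n^{1/4}$, equations (F.1), (F.5) and (F.6) give

$$|\Delta|\le C\Big[\frac{\theta^3}ne^{-\theta^2/20}+\frac{\theta^2}n\big(\min(1,\theta^{-4})+n^{-2}\big)+\frac{\theta^3+\theta^4}{n^2}\Big].$$

For $n^{1/4}\le\theta\le n$, (F.1) gives $|\Delta|\le C(\theta^{-4}+n^{-2})$. Each range contributes $O(1/n)$ to the integral.

**The lower bound.** For $\theta\le1$ we have $\langle e^{i\theta Z}Q\rangle=i\theta\langle ZQ\rangle+O(\theta^2)$. By (F.5) and (F.6),

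$$\Delta(\theta)=b\,\theta^3+O\big(\theta^4/n+\theta^3/n^2\big),$$

with $b$ independent of $\theta$. Letting $\theta\to0$ shows that $b=im^3\kappa_3/6+O(n^{-2})$.

By (19) and the formula for $\gamma_3$, we have $m^3\kappa_3\le-1/(2n)$ for large $n$. Hence there is an absolute $\theta_0>0$ such that $\mathrm{Im}\,\Delta(\theta)\le-\theta^3/(24n)$ on $(0,\theta_0]$.

Fix a smooth function $\chi_0\ge0$, not identically zero, with compact support in $(0,\theta_0)$. Then $G(z)=\int\chi_0(\theta)\sin(\theta z)\,d\theta$ is a fixed Schwartz function. Its averages under the law of $Z$ and under the centred Gaussian of variance $\sigma^2$ differ by at least $c/n$. Integration by parts bounds the same difference by $\int|G'|$ times the supremum in (20). This completes the proof of (20).
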